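\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ctest}{C^{\mathrm{test}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of sharp boundary regularity]{A short proof of sharp
regularity near an absorbing boundary for constant coefficient SPDEs in a
half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ledger's theorem on uniqueness and weighted Sobolev
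regularity for
\[
dV_t=[-\mu V_t'+\tfrac12(\sigma_M^2+\sigma_I^2)V_t'']\,dt-\sigma_MV_t'\,dW_t,
\quad x>0,\qquad V_t(0)=0.
\]
Reversing time bounds the second moment of the density by a survival
probability in a wedge, which we estimate with one explicit barrier. An
interior energy inequality then controls every derivative. Uniqueness among
all finite-measure valued processes follows by testing against $1-e^{-jx}$ and
$\sin\xi x$. We also prove that the range of weights is sharp, and that the
estimate fails at the critical weight itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix constants $\mu\in\R$ and $\sigma_M,\sigma_I,T>0$, a bounded probability
density $V_0$ on $(0,\infty)$, and a Brownian motion $W$ for a filtration
satisfying the usual conditions. Put $\sigma^2:=\sigma_M^2+\sigma_I^2$. Our
subject is the equation
\begin{equation}\label{eq:weak}
\ip{\phi}{\nu_t}=\ip{\phi}{V_0}
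+\int_0^t\ip{\mu\phi'+\tfrac12\sigma^2\phi''}{\nu_s}\,ds
+\sigma_M\int_0^t\ip{\phi'}{\nu_s}\,dW_s ,
\end{equation}
in which brackets denote integration over $(0,\infty)$. The test function
ranges over $\Ctest$, the twice-differentiable functions on $[0,\infty)$ with
$\phi(0)=0$ and $\phi,\phi',\phi''$ bounded. A \emph{solution} is a
progressively measurable process $\nu$ of finite non-negative measures on
$(0,\infty)$ such that, for each $\phi\in\Ctest$, almost surely the integrals
exist and \eqref{eq:weak} holds for all $t\in[0,T]$. No moment assumption is
made.

The equation describes a large population of Brownian particles that share the
noise $\sigma_MW$, have private noises of size $\sigma_I$, and are killed at
zero. It was proposed in \cite{Bush} as a model of a credit portfolio. The
shared noise makes the density rough at the boundary \cite{KrylovHeat}, so its
derivatives are measured with weights, as in \cite{Krylov,KryLoto}. We use
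\begin{equation}\label{eq:weights}
w_c(x):=x^ce^{-x},\qquad \|f\|:=\|f\|_{L^2(0,\infty)},\qquad
\|f\|_T^2:=\E\int_0^T\|f_t\|^2\,dt .
\end{equation}
Ledger \cite{Ledger} showed that the admissible weights are determined by the
angle of a wedge. Set
\begin{equation}\label{eq:alpha}
\alpha:=\frac\pi2+\arcsin\frac{\sigma_M^2}{\sigma^2},\qquad
\lambda:=\frac\pi\alpha\in(1,2).
\end{equation}
The purpose of this paper is to give a simpler proof of his main theorem,
which we state for one weight at a time.

\begin{thm}[Uniqueness and regularity]\label{Reg}
Equation \eqref{eq:weak} has a solution $\nu$, any two solutions are
indistinguishable, and $\nu_t$ has a density $V_t$ for every $t\in[0,T]$.

Let $\beta<\pi/\alpha-1$ and $N\ge0$. Assume that $V_0$ has $N$ weak
derivatives in $(0,\infty)$ and that
\begin{equation}\label{eq:hyp}
\bigl\|w_{k-\beta/2}V_0^{(k)}\bigr\|<\infty,\qquad k=0,1,\dots,N.
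\end{equation}
Then $V_t$ has $N+1$ weak derivatives for almost every $(\omega,t)$, and
\[
\E\int_0^T\bigl\|w_{k-1-\beta/2}V_t^{(k)}\bigr\|^2dt<\infty,
\qquad k=0,1,\dots,N+1.
\]
\end{thm}

The method also yields the converse. It includes the borderline value
$\beta=\pi/\alpha-1$, which is left open in \cite[Remark 3.2]{Ledger}.

\begin{thm}[Converse result]\label{Converse}
Assume that \eqref{eq:hyp} holds for some $\beta<\pi/\alpha-1$. Then for
$k=0,1,\dots,N+1$
\[
\E\int_0^T\bigl\|w_{k-1-\beta/2}V_t^{(k)}\bigr\|^2dt=\infty,
\qquad\text{for every }\beta\ge\pi/\alpha-1 .
\]
\end{thm}

\begin{rem}[The angle]
The arXiv text of \cite{Ledger} prints the angle as
$\alpha':=\pi/2+\arcsin\rho$ with $\rho=\sigma_M/\sigma$. The correlation of
two particles is in fact $\rho^2$, as in the two-dimensional heat equation in
Section 4 of that paper, and this gives \eqref{eq:alpha}. Since
$\alpha<\alpha'$ and we treat each $\beta$ separately, Theorem \ref{Reg}
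contains \cite[Theorem 1.1]{Ledger} with either angle. The converse needs the
angle \eqref{eq:alpha}: Theorem \ref{Reg} shows that the integrals are finite
for $\pi/\alpha'-1<\beta<\pi/\alpha-1$ whenever \eqref{eq:hyp} holds.
\end{rem}

The only earlier proof we know for the full range of $\beta$ is that of
\cite{Ledger}. Following \cite{Bush}, it estimates $\E[\nu_t(0,\varepsilon)^2]$
from the Bessel series for the heat kernel of the wedge. It then smooths the
equation with the absorbing heat kernel. This produces a boundary remainder at
every order of differentiation, and the resulting induction rests on six
technical lemmas. We estimate $\E[V_t(x)^2]$ instead, by running two particles
backwards from $x$. A one-line barrier then replaces the series and absorbs
the drift. The estimate is already the case $k=0$ of the theorem, so the
remaining cases need only a calculation away from the boundary, where
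mollification produces no remainder.

Several ingredients have earlier sources. The conditional law construction and
the use of two particles in a wedge are from \cite{Bush,Ledger}. Our formula
for the density is an elementary case of the representation by backward
characteristics in \cite{Flandoli,GG}. The exponent for exit times from a
wedge is due to Spitzer \cite{Spitzer}, and its treatment by homogeneous
majorants goes back to Burkholder \cite{Burkholder}. Passing from a weighted
bound on a solution to bounds on its derivatives is a standard step in
\cite{Krylov,KryLoto}. Finally, our uniqueness proof is a Fourier version of
the $H^{-1}$ method of Hambly and Ledger \cite{HL}, who saw that first moments
near the boundary suffice. They impose boundary decay as a condition on
solutions, whereas we deduce it from \eqref{eq:weak}. No result of these papers
is used in the proofs.

Section 2 constructs the solution and states the boundary estimate,
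Proposition \ref{Decay}, which is proved in Section 3. Theorems \ref{Reg} and
\ref{Converse} are proved in Sections 4 and 5.

\section{The probabilistic solution}

\subsection*{Construction}

Take independent Brownian motions $W^1$ and $W^2$ on an auxiliary probability
space, and write $\E^W$ for the average over them with $W$ held fixed. Let
\[
Z^i_t:=\mu t+\sigma_MW_t+\sigma_IW^i_t,\qquad i=1,2 .
\]
We choose a bounded Borel version of $V_0$ and extend it by zero to $\R$.

\begin{defn}[Probabilistic solution]\label{Def}
Set $\nu_t(dx):=V_t(x)\,dx$, where
\[
V_t(x):=\E^W\bigl[V_0(x-Z^1_t);\ Z^1_t-Z^1_s<x\text{ for all }s\le t\bigr].
\]
\end{defn}

Note that $0\le V_t\le\sup V_0$ and that $V_t(x)=0$ for $x\le0$.

\begin{prop}\label{Exists}
The process $\nu$ solves \eqref{eq:weak}, and $\nu_t(0,\infty)\le1$.
\end{prop}

\begin{proof}
Let $\tau_y:=\inf\{s:y+Z^1_s\le0\}$. For bounded measurable $f$, the
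substitution $x=y+Z^1_t$, made path by path, gives
\begin{equation}\label{eq:forward}
\ip{f}{\nu_t}=\int_0^\infty\E^W\bigl[f(y+Z^1_t);\ t<\tau_y\bigr]V_0(y)\,dy .
\end{equation}
Taking $f=1$ bounds the mass. If $\phi\in\Ctest$ then $\phi(0)=0$ and $\phi'$
is Lipschitz, so It\^o's formula gives
\begin{align*}
\phi(y+Z^1_t)\ind_{t<\tau_y}=\phi(y)
&+\int_0^t\ind_{s<\tau_y}(\mu\phi'+\tfrac12\sigma^2\phi'')(y+Z^1_s)\,ds\\
&+\int_0^t\ind_{s<\tau_y}\phi'(y+Z^1_s)\,(\sigma_M\,dW_s+\sigma_I\,dW^1_s).
\end{align*}
Apply $\E^W$ and integrate against $V_0(y)\,dy$. All integrands are bounded,
so the $dW^1$ integral averages to zero and the averages pass inside the other
integrals by the stochastic Fubini theorem. By \eqref{eq:forward} the result
is \eqref{eq:weak}.
\end{proof}

\subsection*{Properties}

\begin{prop}[Second moment]\label{Second}
For $x>0$ and $t\in[0,T]$,
\[
\E[V_t(x)^2]=\E\bigl[V_0(x-Z^1_t)V_0(x-Z^2_t);\
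Z^1_s<x\text{ and }Z^2_s<x\text{ for all }s\le t\bigr].
\]
\end{prop}

\begin{proof}
Write Definition \ref{Def} once with $Z^1$ and once with $Z^2$. These are
independent under $\E^W$, so $V_t(x)^2$ is the $\E^W$-average of the product
of the two integrands. Now take expectations, and use that for
$Z=(Z^1,Z^2)$ the process $(Z_t-Z_{t-s})_{s\le t}$ has the law of
$(Z_s)_{s\le t}$.
\end{proof}

The next estimate is all that the regularity proof needs to know about the
boundary.

\begin{prop}[Boundary decay]\label{Decay}
For every $p\in(0,\lambda)$ there is a constant $C$ such that
\[
\E\int_0^TV_t(x)^2\,dt\le Cx^p,\qquad\text{for all }x>0 .
\]
\end{prop}

\section{Proof of Proposition \ref{Decay}}

Identify $\R^2$ with the complex plane, write $z=Re^{i\theta}$, and define
\[
\Phi(y_1,y_2):=\frac{y_1+y_2}{\sqrt{4\sigma_M^2+2\sigma_I^2}}
+i\,\frac{y_1-y_2}{\sqrt{2\sigma_I^2}} .
\]
The processes $Z^1+Z^2$ and $Z^1-Z^2$ are independent, with variance rates
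$4\sigma_M^2+2\sigma_I^2$ and $2\sigma_I^2$. Hence
$B_t:=\Phi(x-Z^1_t,x-Z^2_t)$ is a standard planar Brownian motion with a
constant drift $b$. It starts at $\Phi(x,x)$, a fixed positive multiple of
$x$. The axes of the quadrant $(0,\infty)^2$ are sent to the rays
$\theta=\pm\theta_0$, where $\tan^2\theta_0=1+2\sigma_M^2/\sigma_I^2$. Thus
$\cos2\theta_0=-\sigma_M^2/\sigma^2=\cos\alpha$, and the image of the quadrant
is the wedge
\[
D:=\{R>0,\ |\theta|<\alpha/2\}.
\]
Let $\tau$ be the exit time of $B$ from $D$, and define the bounded function
$F$ by $F(\Phi(y_1,y_2)):=V_0(y_1)V_0(y_2)$. With a subscript for the starting
point of $B$, Proposition \ref{Second} reads
\begin{equation}\label{eq:wedge}
\E[V_t(x)^2]=\E_{\Phi(x,x)}\bigl[F(B_t);\ t<\tau\bigr].
\end{equation}
It therefore suffices to prove that $\E_z[\tau\wedge T]\le C|z|^p$ for
$z\in D$.

Choose $q\in(p,\lambda)$ and take as barrier
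\[
g:=R^p\cos q\theta .
\]
Put $\kappa:=\cos(q\alpha/2)>0$ and $\delta:=\kappa(q^2-p^2)/4$. In $D$ we have
\[
\kappa R^p\le g\le R^p,\qquad |\nabla g|\le qR^{p-1},\qquad
\tfrac12\Delta g=\tfrac12(p^2-q^2)R^{p-2}\cos q\theta\le-2\delta R^{p-2}.
\]
So, if $K\kappa=\delta+q^2|b|^2/(4\delta)$, then
\begin{align*}
\tfrac12\Delta g+b\cdot\nabla g-Kg
&\le-2\delta R^{p-2}+q|b|R^{p-1}-K\kappa R^p\\
&\le-\delta(R^{p-2}+R^p)\le-\delta ,
\end{align*}
the last step because $0<p<2$. Apply It\^o's formula to $e^{-Kt}g(B_t)$ until
time $T$ or the exit from a compact subset of $D$, and let these subsets
exhaust $D$. Since $g\ge0$, we obtain
\[
\delta e^{-KT}\,\E_z[\tau\wedge T]\le g(z)\le|z|^p . \qed
\]

\section{Proof of Theorem \ref{Reg}}

Existence of a solution with a density is Proposition \ref{Exists}. We first
prove regularity for this solution, and then show that there is no other.

\subsection*{An interior estimate}

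\begin{lem}\label{Interior}
Let $k\ge0$ and $c\in\R$. Suppose that $V_0$, and $V_t$ for almost every
$(\omega,t)$, have $k$ weak derivatives, with
\[
M:=\bigl\|w_cV_0^{(k)}\bigr\|+\bigl\|w_{c-1}V^{(k)}\bigr\|_T<\infty .
\]
Then $V_t$ has $k+1$ weak derivatives for almost every $(\omega,t)$, and
$\|w_cV^{(k+1)}\|_T<\infty$.
\end{lem}

\begin{proof}
Fix a smooth compactly supported $\chi:\R\to[0,1]$ equal to $1$ near $0$. Let
$\zeta_n(x):=\chi(n^{-1}\log x)w_c(x)$, and let $I_n\subset(0,\infty)$ be its
compact support. Since $w_c'=cw_{c-1}-w_c$,
\begin{equation}\label{eq:cutoff}
|\sigma^2\zeta_n'+\mu\zeta_n|\le C(\zeta_n+\ind_{I_n}w_{c-1}).
\end{equation}
Here and below $C$ does not depend on $n$. Let $\eta_n$ be a smooth
probability density supported in $(-\varepsilon_n,\varepsilon_n)$. We take
$\varepsilon_n<\frac12\min I_n$ so small that $w_c$ and $w_{c-1}$ change by at
most a factor of $2$ within distance $\varepsilon_n$ of any point of $I_n$. In
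particular $\varepsilon_n\to0$. Set $u_t:=(\eta_n*V_t)^{(k)}$. On $I_n$ this
equals $\eta_n*V_t^{(k)}$, so Young's convolution inequality gives
\begin{equation}\label{eq:young}
\|\zeta_nu_0\|+\|\ind_{I_n}w_{c-1}u\|_T\le2M .
\end{equation}

For $x\in I_n$ the function $\eta_n^{(k)}(x-\cdot)$ belongs to $\Ctest$, so
\eqref{eq:weak} gives
\[
du_t(x)=\bigl[\tfrac12\sigma^2u_t''(x)-\mu u_t'(x)\bigr]dt
-\sigma_Mu_t'(x)\,dW_t .
\]
For fixed $n$, each of $u,u',u''$ is bounded by a deterministic constant.
Apply It\^o's formula to $u_t(x)^2$, take expectations and integrate against
$\zeta_n^2\,dx$. One integration by parts and \eqref{eq:cutoff} give, for
almost every $t$,
\begin{align*}
\frac{d}{dt}\E\|\zeta_nu_t\|^2
&=\E\int\zeta_n^2\bigl[\sigma^2u_tu_t''-2\mu u_tu_t'
+\sigma_M^2(u_t')^2\bigr]dx\\
&=-\sigma_I^2\,\E\|\zeta_nu_t'\|^2
-2\,\E\int\zeta_nu_t'\,(\sigma^2\zeta_n'+\mu\zeta_n)u_t\,dx\\
&\le-\tfrac12\sigma_I^2\,\E\|\zeta_nu_t'\|^2+C\,\E\|\zeta_nu_t\|^2
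+C\,\E\|\ind_{I_n}w_{c-1}u_t\|^2 .
\end{align*}
Multiplying by $e^{-Ct}$, integrating over $[0,T]$ and using \eqref{eq:young},
we find
\[
\bigl\|\zeta_n(\eta_n*V)^{(k+1)}\bigr\|_T\le CM .
\]

A subsequence of these functions therefore converges weakly in
$L^2(\Omega\times[0,T]\times(0,\infty))$, to $G$ say. Any
$\psi\in C_0^\infty(0,\infty)$ is supported in $\{\zeta_n=w_c\}$ for large
$n$. Testing against $\psi/w_c$ and passing to the limit gives
$\ip{\psi}{G_t/w_c}=(-1)^{k+1}\ip{\psi^{(k+1)}}{V_t}$ for almost every
$(\omega,t)$. Letting $\psi$ run through a countable dense set shows that
$V_t^{(k+1)}=G_t/w_c$.
\end{proof}

\subsection*{The induction}

Since $1+\beta<\lambda$, we may choose $p\in(0,\lambda)$ with $p>1+\beta$.
Proposition \ref{Decay} then gives the case $k=0$:
\[
\|w_{-1-\beta/2}V\|_T^2\le C\int_0^\infty x^{p-2-\beta}e^{-2x}\,dx<\infty .
\]
For $k=0,1,\dots,N$, Lemma \ref{Interior} with $c=k-\beta/2$ and hypothesis
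\eqref{eq:hyp} take us from case $k$ to case $k+1$.

\subsection*{Uniqueness}

Let $\nu$ and $\bar\nu$ be any two solutions, and put $m:=\nu+\bar\nu$ and
$\gamma:=\nu-\bar\nu$.

We first bound $m$. For an integer $j>4|\mu|/\sigma^2$, let $e_j(x):=e^{-jx}$
and $c_j:=\frac12\sigma^2j^2-\mu j\ge\frac14\sigma^2j^2$. Taking $\phi=1-e_j$
in \eqref{eq:weak} shows that
\[
\ip{1-e_j}{m_t}+c_j\int_0^t\ip{e_j}{m_s}\,ds
\]
is a continuous local martingale. It is non-negative, hence a supermartingale,
and it starts at a value at most $2$. Consequently, for $n\geq 3$,
\begin{equation}\label{eq:first}
\E\int_0^T\ip{e_j}{m_s}\,ds\le\frac{8}{\sigma^2j^2},\qquad
\Prob\Bigl(\sup_{t\le T}\ip{1-e_j}{m_t}>n\Bigr)\le\frac2n .
\end{equation}
As $j\to\infty$, the continuous processes $\ip{1-e_j}{m_t}$ increase to
$m_t(0,\infty)$. Hence $T_n:=\inf\{t:m_t(0,\infty)>n\}\wedge T$ is a stopping
time, and $\Prob(T_n=T)\ge1-2/n$.

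Next, for $\xi>0$, let $S_t=S_t(\xi):=\ip{\sin(\xi\,\cdot)}{\gamma_t}$ and
$C_t=C_t(\xi):=\ip{\cos(\xi\,\cdot)}{\gamma_t}$. Both are bounded by $n$ for
$t<T_n$. The sine belongs to $\Ctest$, so $S_0=0$ and
\[
dS_t=(\mu\xi C_t-\tfrac12\sigma^2\xi^2S_t)\,dt+\sigma_M\xi C_t\,dW_t .
\]
With $K:=\mu^2/\sigma_I^2$ we have
$2\mu\xi S_tC_t\le KS_t^2+\sigma_I^2\xi^2C_t^2$, and It\^o's formula yields
\begin{equation}\label{eq:sine}
e^{-KT}\xi^{-2}\,\E\bigl[S_{t\wedge T_n}^2\bigr]
\le\sigma^2\,\E\int_0^{t\wedge T_n}e^{-Ks}(C_s^2-S_s^2)\,ds .
\end{equation}
Now $C_s^2-S_s^2=\iint\cos(\xi(x+y))\,\gamma_s(dx)\gamma_s(dy)$. By the
Fourier transform of the Cauchy density, for $s<T_n$,
\[
\int_0^\infty(C_s^2-S_s^2)\,\frac{j^2\,d\xi}{j^2+\xi^2}
=\frac{\pi j}{2}\ip{e_j}{\gamma_s}^2\le\frac{\pi jn}{2}\ip{e_j}{m_s}.
\]
Integrating \eqref{eq:sine} against the same finite measure and using
\eqref{eq:first}, we get
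\[
e^{-KT}\int_0^\infty\xi^{-2}\,\E\bigl[S_{t\wedge T_n}(\xi)^2\bigr]
\frac{j^2\,d\xi}{j^2+\xi^2}\le\frac{4\pi n}{j}.
\]
The left side increases with $j$ and the right side tends to zero, so the left
side vanishes. Letting $n\to\infty$, for each $t$ we have almost surely
$S_t(\xi)=0$ for almost every $\xi$. Now $S$ is continuous in $\xi$ for every
$t$, and almost surely continuous in $t$ for every rational $\xi$. So almost
surely it vanishes identically. A finite signed measure on $(0,\infty)$ is
determined by its sine transform, and hence $\gamma_t=0$ for all $t$. \qed

\section{Proof of Theorem \ref{Converse}}

We need a lower bound to match Proposition \ref{Decay}.

\begin{lem}\label{Lower}
There is a constant $\delta>0$ such that
$\E\int_0^TV_t(x)^2\,dt\ge\delta x^\lambda$ for all small $x>0$.
\end{lem}

\begin{proof}
We use \eqref{eq:wedge}, where $F\ge0$ is positive on a subset of $D$ of
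positive measure. The law of $B$ on $[0,t]$ has density
$\exp\{b\cdot(B_t-B_0)-|b|^2t/2\}$ with respect to the law without drift. For
$|B_0|\le1$ and $t\le T$, this is at least a positive constant times
$e^{b\cdot B_t}$. After replacing $F(z)$ by $e^{b\cdot z}F(z)$, we may
therefore assume that $b=0$.

Let $h:=R^\lambda\cos\lambda\theta$, which is harmonic and positive in $D$ and
vanishes on $\partial D$. Since $\frac12\Delta(R^2h)=(2+2\lambda)h$, the
function
\[
v(t,z):=\bigl(1+R^2-(2+2\lambda)t\bigr)h+R^{2\lambda}\cos2\lambda\theta
\]
satisfies $\partial_tv+\frac12\Delta v=0$ in $D$. Its last term equals
$2h^2-R^{2\lambda}$. On $\overline D\cap\{R\le1\}$ we have $0\le h\le1$, and so
\[
v(t,z)\le4(1-t)h-R^{2\lambda}.
\]
Let $A:=\{z\in D:R=1,\ h\ge1/4\}$, a compact subset of $D$. Stop $B$ at time
$1$ or on leaving $D\cap\{R<1\}$, whichever comes first. At that time
$v\le3$ if $B\in A$, and $v\le0$ otherwise. For real $z\in(0,1)$ we have
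$v(0,z)\ge z^\lambda$, so optional stopping gives
\[
\Prob_z(B\text{ hits }A\text{ by time }1\text{ and before }\tau)
\ge z^\lambda/3 .
\]

Put $\ell:=\sqrt{T/2}$. By Brownian scaling and the strong Markov property,
for real $z\in(0,\ell)$,
\[
\int_0^T\E_z[F(B_t);\,t<\tau]\,dt\ge\frac{z^\lambda}{3\ell^\lambda}\,
\inf_{y\in\ell A}\int_0^{T/2}\E_y[F(B_t);\,t<\tau]\,dt .
\]
At each $t>0$, Brownian motion killed on leaving a connected open set has a
transition density that is continuous and strictly positive there
\cite[Theorem 2.4]{ChungZhao}. The last integral is thus positive and, by
Fatou's lemma, lower semicontinuous in $y$. Its infimum over the compact set
$\ell A$ is therefore positive.
\end{proof}

Increasing $\beta$ increases the weights on $(0,1)$. So it is enough to take
$\beta=\lambda-1\in(0,1)$ and to prove that, for $k=0,1,\dots,N+1$,
\[
J_k:=\int_0^1x^{2k-2-\beta}a_k(x)^2\,dx=\infty,\qquad\text{where }
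a_k(x)^2:=\E\int_0^TV_t^{(k)}(x)^2\,dt .
\]
Lemma \ref{Lower} gives $J_0=\infty$. It remains to show, for $0\le k\le N$,
that $J_{k+1}<\infty$ implies $J_k<\infty$.

By Theorem \ref{Reg}, $a_k$ and $a_{k+1}$ are locally square-integrable in
$(0,\infty)$. Minkowski's inequality gives
$|a_k(x)-a_k(y)|\le\int_x^ya_{k+1}$ for almost all $x<y$, and $a_0(x)\to0$ as
$x\to0$ by Proposition \ref{Decay}. Hence, almost everywhere in $(0,1)$,
\[
a_0(x)\le\int_0^xa_1,\qquad a_k(x)\le C+\int_x^1a_{k+1}\quad(k\ge1).
\]
Hardy's inequalities state that, for $f\ge0$,
\[
\int_0^1x^s\,(Hf)(x)^2\,dx\le\frac{4}{(s+1)^2}\int_0^1x^{s+2}f(x)^2\,dx ,
\]
where $Hf(x)=\int_0^xf$ if $s<-1$ and $Hf(x)=\int_x^1f$ if $s>-1$. Take
$f=a_{k+1}$ and $s=2k-2-\beta$. Then $s<-1$ for $k=0$ and $s>-1$ for $k\ge1$,
and in both cases $J_k\le C(1+J_{k+1})$. \qed

\end{document}
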